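\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}

\title{A Short Proof of Homogenization for Parabolic Equations\\
with Large Time-dependent Random Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu and Bal proved that the heat equation with a large, imaginary, space-time
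random potential homogenizes in dimensions $d\geq3$, and that it converges to
an SPDE when the potential oscillates in time only. Their method changes with
the ratio of the temporal and spatial scales. We prove both theorems by one
elementary argument. With the Brownian paths frozen, the Feynman-Kac exponent
is nearly Gaussian by Stein's method, and its covariance converges by dominated
convergence and Chebyshev's inequality.
\end{abstract}

\section{Introduction}

A rapidly oscillating random potential of mean zero can leave a trace on the
heat equation if its amplitude grows as its correlation length shrinks. The
trace may be a constant potential or a multiplicative noise; see the survey
\cite{BG}. Through the Feynman-Kac formula, the question becomes one about
Brownian motion in random scenery, the integral of the potential along a
Brownian path.

We consider $\partial_tu_\eps=\frac12\Delta u_\eps+iV_\eps u_\eps$, where
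$V_\eps(t,x)$ is a large multiple of $V(t/\eps^\alpha,x/\eps)$. Real potentials
in $d=1$ were studied in \cite{PP,HPP}, and time-independent potentials in
$d\geq3$ in \cite{GBweak}. Gu and Bal \cite{GB} settled the time-dependent
problem for $d\geq3$ and all $\alpha$. For $\alpha>2$ they cut time into large
and small blocks. For $\alpha=2$ they use a corrector, the Kipnis-Varadhan
decomposition \cite{KV} and the ergodic theorem. For $\alpha<2$ they need, on
top of the corrector, a quantitative martingale central limit theorem \cite{Mo}
and fourth moment estimates on its gradient. We are not aware of a later
simplification.

None of these tools is necessary. For frozen paths, the exponent is the integral
of a finitely dependent field against a deterministic measure. It is close to
Gaussian as soon as that measure is spread out, and it is irrelevant whether the
spreading occurs in time or in space. A single bound on the probability that two
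points of the paths are close controls the Gaussian error, and also dominates
the covariance as a function of the time lag. At a fixed lag, the variance is
the time average of a bounded process with a short range of dependence, so it
concentrates. The three homogenization constants are three limits of one
expression. Apart from the Feynman-Kac formula, no outside result beyond basic
probability is used.

The ingredients have a history. The reduction to moments through independent
paths is that of \cite{GB}, and so is the covariance computation for
$\alpha=\infty$. Freezing the path goes back to \cite{KS,Bo89}. It is applied
to weakly dependent discrete sceneries in \cite{GP}, and combined with time
blocks in \cite{PP,GB}. Closest in outline is \cite{GBinv}, which treats
time-independent Gaussian and Poissonian sceneries. There the conditional
characteristic function is explicit, and its higher order terms are bounded by
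ordering the times. We replace the explicit formula by Lemma~\ref{lem:stein},
which is the classical argument of Stein \cite{St} in the characteristic
function form of Tikhomirov \cite{Ti} (see also \cite{Bo82}), with two nested
neighborhoods as in \cite{BKR}. What we add is the observation that this lemma,
Lemma~\ref{lem:close} and the fixed lag argument cover all regimes at once.

Section~\ref{sec:setup} states the theorems. Section~\ref{sec:homo} proves
homogenization, and Section~\ref{sec:spde} proves convergence to the SPDE. The
Gaussian approximation lemma is proved in the Appendix.

We write $\E$ for the average over the potential, with the paths held fixed, and
$\E_B,\Pb_B$ for expectation and probability over the Brownian paths. The
symbols $\wedge$ and $\vee$ mean minimum and maximum. The constants implicit in
$\les$ depend only on $d$, $t$, the law of $V$ and the number of paths.

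\section{Problem setup and main results}
\label{sec:setup}

Let $d\geq3$ and let $f:\R^d\to\R$ be bounded and measurable. Let $V$ be a real,
jointly measurable, stationary random field on $\R^{d+1}$ with mean zero, whose
covariance $R(z)=\E\{V(z)V(0)\}$ is continuous. These properties hold in the
setting of \cite{GB}, where $V$ is generated by a strongly continuous group of
shifts. For $S\subseteq\R^{d+1}$, put $\F_S=\sigma(V(z):z\in S)$.

\begin{assumption}
\label{ass}
For some constants $K,M>0$ we have $|V|\leq K$, and $\F_{S_1}$ is independent of
$\F_{S_2}$ whenever $\mathrm{dist}(S_1,S_2)\geq M$.
\end{assumption}

Thus $|R|\leq K^2$, $R(-z)=R(z)$, and $R(z)=0$ for $|z|\geq M$. The next two
statements are Theorems 2.3 and 2.4 of \cite{GB}; the first is the main one.

\begin{theorem}[$\alpha\in[0,\infty)$: \emph{homogenization}]
\label{thm:homo}
Suppose Assumption~\ref{ass} holds, and let $u_\eps,u_0$ solve
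\begin{align*}
\partial_tu_\eps&=\frac12\Delta u_\eps
+\frac{i}{\eps^{\frac\alpha2\vee1}}V\Big(\frac{t}{\eps^\alpha},\frac x\eps\Big)u_\eps,\\
\partial_tu_0&=\frac12\Delta u_0-\rho(\alpha)u_0,
\end{align*}
both with initial condition $f$, where
\[
\rho(\alpha)=
\begin{cases}
\int_0^\infty R(r,0)\,dr,&\alpha\in(2,\infty),\\[2pt]
\int_0^\infty\E_B\{R(r,B_r)\}\,dr,&\alpha=2,\\[2pt]
\int_0^\infty\E_B\{R(0,B_r)\}\,dr,&\alpha\in[0,2).
\end{cases}
\]
For every $(t,x)$, $u_\eps(t,x)\to u_0(t,x)$ in $L^2$, and hence in probability,
as $\eps\to0$.
\end{theorem}

\begin{theorem}[$\alpha=\infty$: \emph{convergence to SPDE}]
\label{thm:spde}
Suppose Assumption~\ref{ass} holds, and put $\RR(x)=\int_\R R(r,x)\,dr$. Let
$\dot W$ be the centered Gaussian noise with covariance $\delta(t-s)\RR(x-y)$,
and let $u_\eps,u_0$ solve
\begin{align*}
\partial_tu_\eps&=\frac12\Delta u_\eps
+\frac{i}{\sqrt\eps}V\Big(\frac t\eps,x\Big)u_\eps,\\
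\partial_tu_0&=\frac12\Delta u_0+i\dot W\circ u_0,
\end{align*}
both with initial condition $f$, where $\circ$ is the Stratonovich product. For
every $(t,x)$, $u_\eps(t,x)\to u_0(t,x)$ in distribution as $\eps\to0$.
\end{theorem}

As in \cite{GB}, solutions are understood through the Feynman-Kac formula. To
write it for all $\alpha$ at once, let $\eps\leq1$ and set
\[
(\tau,\eta)=
\begin{cases}
(\eps^\alpha,\eps),&\alpha<\infty,\\
(\eps,1),&\alpha=\infty,
\end{cases}
\qquad\qquad \ell=\tau\wedge\eta^2.
\]
Here $\tau$ and $\eta$ are the correlation time and length of the potential, and
$\ell$ is the time a Brownian particle needs to see a fresh part of it. In both
theorems the potential is $\ell^{-1/2}V(t/\tau,x/\eta)$, and $\ell\to0$.

Fix $t>0$ and $x\in\R^d$. Let $B^1,B^2,\ldots$ be independent standard Brownian
motions, independent of $V$, with joint filtration $(\G_s)$. Define
\[
Z^j_s=\Big(\frac{t-s}{\tau},\frac{x+B^j_s}{\eta}\Big),\qquad
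X^j_\eps=\frac1{\sqrt\ell}\int_0^tV(Z^j_s)\,ds.
\]
Then, for any $j$,
\begin{equation}
\label{eq:FK}
u_\eps(t,x)=\E_B\{f(x+B^j_t)e^{iX^j_\eps}\}.
\end{equation}

\subsection{Remarks on low dimensions}

The hypothesis $d\geq3$ enters only in Lemma~\ref{lem:close}, and only when
$\alpha<2$. So Theorem~\ref{thm:homo} for $\alpha\geq2$ and
Theorem~\ref{thm:spde} hold in every dimension. This includes $d=\alpha=2$,
which is not covered in \cite{GB}. For $d\leq2$ and $\alpha<2$ the integral
defining $\rho(\alpha)$ generally diverges, and we make no claim.

\section{\texorpdfstring{$\alpha\in[0,\infty)$}{Finite alpha}: Gaussian approximation and homogenization}
\label{sec:homo}

We deduce Theorem~\ref{thm:homo} from two propositions. The first also covers
$\alpha=\infty$.

\begin{proposition}
\label{prop:gauss}
Let $\alpha\in[0,\infty]$ and $X_\eps=\sum_{j=1}^Nc_jX^j_\eps$ with $c_j=\pm1$.
Then
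\[
\E_B\Big|\E\{e^{iX_\eps}\}-e^{-\frac12\E\{X_\eps^2\}}\Big|\les\sqrt\ell.
\]
\end{proposition}

\begin{proposition}
\label{prop:cov}
Let $\alpha\in[0,\infty)$. Then
$\E\{X^j_\eps X^k_\eps\}\to2\rho(\alpha)t\,1_{j=k}$ in $L^1(\Pb_B)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:homo}]
Write $\rho=\rho(\alpha)$, so that $u_0(t,x)=e^{-\rho t}\E_B\{f(x+B^1_t)\}$.
Since $y\mapsto e^{-y/2}$ is Lipschitz on $[0,\infty)$, the propositions give
$\E\{e^{iX^1_\eps}\}\to e^{-\rho t}$ and
$\E\{e^{i(X^1_\eps-X^2_\eps)}\}\to e^{-2\rho t}$ in $L^1(\Pb_B)$. By
\eqref{eq:FK} and Fubini's theorem,
\begin{align*}
\E\{u_\eps(t,x)\}&=\E_B\big\{f(x+B^1_t)\,\E\{e^{iX^1_\eps}\}\big\}\to u_0(t,x),\\
\E\{|u_\eps(t,x)|^2\}&=\E_B\big\{f(x+B^1_t)f(x+B^2_t)\,
\E\{e^{i(X^1_\eps-X^2_\eps)}\}\big\}\to u_0(t,x)^2.
\end{align*}
Hence $\E\{|u_\eps(t,x)-u_0(t,x)|^2\}\to0$.
\end{proof}

Both propositions rest on the following estimate. Let $p(r)=1\wedge|r|^{-3/2}$,
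which is integrable on $\R$.

\begin{lemma}
\label{lem:close}
For $\alpha\in[0,\infty]$, any $j,k$ (equal or not) and $0\leq s<s'\leq t$,
\[
\Pb_B\big(|Z^k_{s'}-Z^j_s|<4M\,\big|\,\G_s\big)\les p\Big(\frac{s'-s}{\ell}\Big).
\]
\end{lemma}

\begin{proof}
Put $r=(s'-s)/\ell$. If $\ell=\tau$, the time coordinates of the two points
differ by $r$, so the event is empty for $r\geq4M$. If $\ell=\eta^2$, then given
$\G_s$ the space coordinate of $Z^k_{s'}-Z^j_s$ is Gaussian with covariance
$rI_d$. Its density is at most $r^{-d/2}$, and $d\geq3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
For frozen paths, $X_\eps=\int V\,d\mu$ with
$\mu=\ell^{-1/2}\sum_jc_j\int_0^t\delta_{Z^j_s}\,ds$. By Lemma~\ref{lem:stein},
the error is at most $3K^3$ times the $|\mu|^{\otimes3}$-measure of the set of
triples whose mutual distances are all less than $4M$. This set is symmetric, so
we may order the three times at the cost of a factor $6$. The expected error is
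therefore at most
\[
\frac{18K^3}{\ell^{3/2}}\sum_{j_1,j_2,j_3=1}^N\ \int\limits_{0<s_1<s_2<s_3<t}
\Pb_B\big(|Z^{j_2}_{s_2}-Z^{j_1}_{s_1}|<4M,\
|Z^{j_3}_{s_3}-Z^{j_2}_{s_2}|<4M\big)\,ds_1ds_2ds_3.
\]
Apply Lemma~\ref{lem:close} given $\G_{s_2}$, and then given $\G_{s_1}$. The
probability is $\les p(\frac{s_2-s_1}{\ell})\,p(\frac{s_3-s_2}{\ell})$, so the
whole expression is
$\les\ell^{-3/2}\,t\,\big(\ell\int_0^\infty p\big)^2\les\sqrt\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
We have
$\E\{X^j_\eps X^k_\eps\}=\ell^{-1}\int_0^t\int_0^tR(Z^j_s-Z^k_{s'})\,ds\,ds'$.
Substituting $s'=s+\ell r$ gives
\begin{equation}
\label{eq:lag}
\E\{X^j_\eps X^k_\eps\}=\int_\R I_\eps(r)\,dr,\qquad
I_\eps(r)=\int_{J}\xi_s\,ds,\qquad
\xi_s=R\Big(\frac{\ell r}{\tau},\frac{B^j_s-B^k_{s+\ell r}}{\eta}\Big),
\end{equation}
where $J=\{s\in[0,t]:s+\ell r\in[0,t]\}$. Since $R$ is bounded and vanishes for
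$|z|\geq M$, Lemma~\ref{lem:close} (with the two points exchanged if $r<0$)
gives
\begin{equation}
\label{eq:dom}
\E_B|I_\eps(r)|\les p(r).
\end{equation}
By dominated convergence in $r$, it suffices to find the limit of $I_\eps(r)$ in
$L^1(\Pb_B)$ for each fixed $r$, and then to integrate that limit. Note that
$|\xi_s|\leq K^2$ and that the length of $J$ tends to $t$.

Suppose $j\neq k$. For each $s\in(0,t)$ we have $B^j_s\neq B^k_s$ almost surely.
As $\eta\to0$, the second argument of $R$ in \eqref{eq:lag} goes to infinity,
and $\xi_s\to0$. By bounded convergence, $\E_B|I_\eps(r)|\to0$.

Suppose $j=k$. Then $\xi_s$ is a function of the increment of $B^j$ between $s$
and $s+\ell r$, so $\xi_{s_1}$ and $\xi_{s_2}$ are independent when
$|s_1-s_2|\geq\ell|r|$. The variance of $I_\eps(r)$ is thus at most
$2K^4t\ell|r|$, which tends to zero. For the mean, Brownian scaling gives
$\E_B\{\xi_s\}=\E_B\{R(a_\eps r,b_\eps B_{|r|})\}$, where
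\[
(a_\eps,b_\eps)=\Big(\frac\ell\tau,\frac{\sqrt\ell}{\eta}\Big)
=\big(\eps^{(2-\alpha)\vee0},\eps^{(\frac\alpha2-1)\vee0}\big)\to(a,b)=
\begin{cases}
(1,0),&\alpha>2,\\
(1,1),&\alpha=2,\\
(0,1),&\alpha<2.
\end{cases}
\]
As $R$ is continuous, $I_\eps(r)\to t\,\E_B\{R(ar,bB_{|r|})\}$ in $L^2(\Pb_B)$.
This limit is integrable in $r$ by \eqref{eq:dom}. It is even in $r$, because
$R$ is even and $B$ is symmetric. Its integral over $\R$ is therefore
$2\rho(\alpha)t$.
\end{proof}

\section{\texorpdfstring{$\alpha=\infty$}{Infinite alpha}: continuity of paths and convergence to SPDE}
\label{sec:spde}

We first recall the meaning of the limit. Write $\dot W=\partial_tW$, where $W$
is a measurable centered Gaussian field, independent of the paths, with
$\E\{W(s,y)W(s',y')\}=(s\wedge s')\RR(y-y')$. The Wiener integral
$X^j_0=\int_0^t\dot W(t-s,x+B^j_s)\,ds$ is the $L^2$ limit of the sums
\[
\sum_n\big(W(t-s_n,x+B^j_{s_n})-W(t-s_{n+1},x+B^j_{s_n})\big)
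\]
over partitions $(s_n)$ of $[0,t]$ with vanishing mesh. Indeed, given the paths,
two such sums have covariance $\int_0^t\RR(B^j_{\pi(s)}-B^k_{\pi'(s)})\,ds$,
where $\pi(s)$ and $\pi'(s)$ are the last points of the two partitions before
$s$. Since $\RR$ is bounded and continuous, this converges boundedly to
\[
Q_{jk}=\int_0^t\RR(B^j_s-B^k_s)\,ds.
\]
So the sums are Cauchy, and given the paths the $X^j_0$ are jointly centered
Gaussian with covariance $Q$. The Stratonovich solution is defined in
\cite[Section 5]{GB} by
\begin{equation}
\label{eq:FK0}
u_0(t,x)=\E_B\{f(x+B^j_t)e^{iX^j_0}\}.
\end{equation}
The Wiener integral is built there by mollification, with the same covariance
$Q$, and nothing else about it is used below. See \cite{HNS} for the relation
of such formulas to mild solutions.

\begin{proof}[Proof of Theorem~\ref{thm:spde}]
Formulas \eqref{eq:lag} and \eqref{eq:dom} hold for $\alpha=\infty$ as well. Now
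$\tau=\ell$ and $\eta=1$, so $\xi_s\to R(r,B^j_s-B^k_s)$ by continuity. Bounded
convergence in $s$ and dominated convergence in $r$ give
$\E\{X^j_\eps X^k_\eps\}\to Q_{jk}$ in $L^1(\Pb_B)$. By
Proposition~\ref{prop:gauss},
\[
\E\{e^{i\sum_jc_jX^j_\eps}\}\to e^{-\frac12\sum_{j,k}c_jc_kQ_{jk}}
=\E\{e^{i\sum_jc_jX^j_0}\}\qquad\text{in }L^1(\Pb_B).
\]
Choose $N_1$ of the signs $c_j$ equal to $1$ and $N_2$ equal to $-1$, multiply
by $\prod_jf(x+B^j_t)$, and take $\E_B$. By \eqref{eq:FK} and \eqref{eq:FK0},
\[
\E\big\{u_\eps(t,x)^{N_1}\overline{u_\eps(t,x)}^{\,N_2}\big\}\to
\E\big\{u_0(t,x)^{N_1}\overline{u_0(t,x)}^{\,N_2}\big\}.
\]
All these variables lie in the disc $|w|\leq\sup|f|$, where polynomials in $w$
and $\bar w$ are dense in the continuous functions. Convergence in distribution
follows.
\end{proof}

\appendix
\section{A technical lemma}

\begin{lemma}
\label{lem:stein}
Suppose Assumption~\ref{ass} holds. Let $\mu$ be a finite signed measure on
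$\R^{d+1}$ with compact support, $X=\int V\,d\mu$, and
$m(z)=|\mu|(\{z':|z'-z|<2M\})$. Then
\[
\Big|\E\{e^{iX}\}-e^{-\frac12\E\{X^2\}}\Big|\leq3K^3\int m(z)^2\,|\mu|(dz).
\]
\end{lemma}

\begin{proof}
Put $v=\E\{X^2\}$ and $\phi(\theta)=\E\{e^{i\theta X}\}$ for $\theta\in[0,1]$.
Fix $z$, and let $Y$ and $Y'$ be the integrals of $V$ against $\mu$ over the
open balls about $z$ of radii $M$ and $2M$. Then $|Y|,|Y'|\leq Km(z)$. Since $R$
is continuous, any integral $\int_SV\,d\mu$ is an $L^2$ limit of Riemann sums,
and so is $\F_S$-measurable up to a null set. Hence $V(z)$ is independent of
$X-Y$, and $V(z)Y$ is independent of $X-Y'$. Writing $\approx$ for an error of
at most $K^3m(z)^2$, we get
\begin{align*}
\E\{V(z)e^{i\theta X}\}
&=\E\{V(z)(1-e^{-i\theta Y})e^{i\theta X}\}\\
&\approx i\theta\,\E\{V(z)Ye^{i\theta X}\}\\
&\approx i\theta\,\E\{V(z)Ye^{i\theta(X-Y')}\}
=i\theta\,\E\{V(z)Y\}\,\E\{e^{i\theta(X-Y')}\}\\
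&\approx i\theta\,\E\{V(z)Y\}\,\phi(\theta)
=i\theta\,\E\{V(z)X\}\,\phi(\theta).
\end{align*}
The three equalities use independence and $\E\{V(z)\}=0$. The three
approximations use $|1-e^{-iy}-iy|\leq y^2$ and $|e^{iy}-1|\leq|y|$. Multiplying
by $i$ and integrating against $\mu(dz)$ gives
\[
\phi'(\theta)=-\theta v\,\phi(\theta)+h(\theta),\qquad
|h(\theta)|\leq3K^3\int m^2\,d|\mu|.
\]
As $\phi(0)=1$, we conclude that
$\phi(1)-e^{-v/2}=\int_0^1e^{-(1-\theta^2)v/2}h(\theta)\,d\theta$, and the
exponential in the integral is at most $1$.
\end{proof}

\begin{remark}
It is noted in \cite[Remark 2.2]{GB} that fast mixing can replace the finite
range of dependence. The same is true here. Suppose $V$ is bounded and
$|\mathrm{Cov}(F,G)|\les(1+L)^{-10}\|F\|_\infty\|G\|_\infty$ whenever $F$ and
$G$ depend on $V$ in sets at distance at least $L$. Replace $M$ by
$L=\ell^{-1/9}$ in Lemmas~\ref{lem:close} and~\ref{lem:stein}. The total mass of
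$|\mu|$ is $\les\ell^{-1/2}$, so the three uses of independence above add an
error $\les\ell^{-1}L^{-10}=\ell^{1/9}$. Lemma~\ref{lem:close} holds with
$p(r/L^2)$ in place of $p(r)$, so the bound in Proposition~\ref{prop:gauss}
becomes $\sqrt\ell\,L^4=\ell^{1/18}$. Finally, $|R(z)|\les(1+|z|)^{-10}$, which
still gives \eqref{eq:dom}: directly if $\ell=\tau$, and by integrating against
the Gaussian density of three space coordinates if $\ell=\eta^2$. The rest is
unchanged. We do not recover \cite[Remark 4.3]{GB}, a statement outside the two
theorems, that for $\alpha=2$ ergodicity and a spectral condition suffice.
\end{remark}

\end{document}
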